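\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\bzeta}{\boldsymbol{\zeta}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\bS}{\bar S}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\title{Component sizes of critical random graphs of unbounded rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the critical scaling limits of random graphs with independent edges whose matrix of edge rates satisfies a bubble condition. We assume no bound on the rank, no spectral gap and no underlying geometry, and hubs are allowed. The Green kernel of the graph converges along subsequences in the sense of graphons. Whenever it converges, the component masses converge in $\ell^2$ to a law that depends only on the limiting kernel and hubs. Constant kernels give the laws of Aldous and Limic, and the rank-2 regimes of Clancy give kernels of rank at most two. For regular graphs we show that the limit law reveals the spectral dimension, and that it is an Aldous--Limic law if and only if the spectral gap is much larger than $n^{-1/3}$. In particular, unbounded rank produces a continuum of distinct universality classes.
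\end{abstract}

\maketitle

\section{Introduction}

Aldous \cite{Aldous} showed that the rescaled component sizes of the critical Erd\H{o}s--R\'enyi graph converge to the excursion lengths of a Brownian motion with parabolic drift. Aldous and Limic \cite{AL} extended this to rank-1 graphs, where vertices of large weight add jumps to the Brownian motion.

Now take a general symmetric matrix $Q$ with non-negative entries, and let $G(Q)$ be the graph on $[n]=\{1,\dots,n\}$ whose edges appear independently with probabilities
\[
\PR(i\sim j)=1-e^{-Q_{ij}},\qquad i\ne j.
\]
Bollob\'as, Janson and Riordan \cite{BJR} located the phase transition for a wide class of such graphs. Their theory does not describe the critical components, and it has been expected that higher rank brings new universality classes; see the introduction of \cite{Clancy}.

The known answers are partial. Finite-type models and graphons with an isolated Perron eigenvalue have Aldous's limit \cite{BBSW,BBBSW,HS}. Konarovskyi and Limic \cite{KL} found an interacting limit for a fixed number of weakly linked blocks. Clancy \cite{Clancy} treated two types with general weights, and found a thinned L\'evy process in each of three regimes. In all of these works only boundedly many eigenvalues of $Q$ lie in the critical window.

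We remove this restriction. Our only hypothesis is a bubble condition, which says that short cycles do not move the critical point. Under it, \emph{every} subsequential limit of the component masses is determined by a limit of the Green kernel of $Q$ (Theorem \ref{thm:main}). The first passage problem for a thinned L\'evy process is replaced by an equation for a random function. We then prove that the new limits differ from the old ones and from one another (Theorem \ref{thm:regular} and Corollary \ref{cor:continuum}). So the expectation recalled above is correct once the rank is allowed to grow.

\subsubsection*{Organization of the paper}
Section \ref{sec:results} states the results and Section \ref{sec:related} relates them to earlier work. Section \ref{sec:explore} introduces an exploration and proves estimates that hold for every $n$. Section \ref{sec:limit} studies the limiting equation, and Section \ref{sec:weak} proves that the exploration converges. The main results are proved in Section \ref{sec:proofs}.

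\section{Main Results}\label{sec:results}

\subsection{The rank-1 limits}
Let $\ell^p_\downarrow$ be the set of non-increasing, non-negative sequences in $\ell^p$. For $\beta\ge0$, $\vartheta\in\ell^3_\downarrow$ and $\lambda\in\mathbb R$, put
\[
W^{\beta,\vartheta,\lambda}(t)=\sqrt\beta\,\mathsf B(t)+\lambda t-\tfrac\beta2t^2+\sum_j\vartheta_j\big(1_{[\xi_j\le t]}-\vartheta_jt\big).
\]
Here $\mathsf B$ is a Brownian motion and the $\xi_j$ are independent exponentials of rates $\vartheta_j$. If $\beta>0$ or $\vartheta\notin\ell^2$, the ordered lengths of the excursions above the running infimum form a sequence $\bzeta^{\beta,\vartheta,\lambda}\in\ell^2_\downarrow$. We call its law an \emph{Aldous--Limic law}.

The theorem of \cite{AL} concerns $Q_{ij}=(\sigma^{-1}+\lambda)z_iz_j$, where $z_1\ge z_2\ge\dotsb$ and $\sigma=\sum z_i^2$. If $\sigma\to0$, $z_j/\sigma\to\vartheta_j$ and $\sum z_i^3/\sigma^3\to\beta+\sum\vartheta_j^3$, then the $z$-masses of the components converge in law to $\bzeta^{\beta,\vartheta,\lambda}$ in $\ell^2_\downarrow$.

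For any random $\bzeta\in\ell^2_\downarrow$, take independent standard exponentials $e_l$ and set
\[
M^{\bzeta}(h)=\sum_l\zeta_l1_{[e_l\le h\zeta_l]},\qquad h\ge0.
\]
The jumps of $M^{\bzeta}$ are the non-zero $\zeta_l$, so its law determines that of $\bzeta$. When $\bzeta=\bzeta^{\beta,\vartheta,\lambda}$, the variable $M^{\bzeta}(h)$ is distributed as the first passage time of $W^{\beta,\vartheta,\lambda}$ below $-h$ \cite{Limic,MR}.

\subsection{The general model}
Give vertex $i$ a mass $z_i\ge0$, and let $\bzeta^{(n)}$ list the masses of the components of $G(Q)$ in decreasing order. Both $Q$ and $z$ depend on $n$.

We also fix a vector $\theta\in(0,1]^n$ with $\sum_i\theta_i^3=1$. It only sets the scale, and any choice that satisfies Assumption \ref{ass} may be used. Typically it is an approximate Perron vector. In the rank-1 case it is proportional to $z$.

To treat masses and rates together, add a point $*$ and write $V=[n]\cup\{*\}$. Put $\theta_*=1$, $Q_{*i}=Q_{i*}=z_i$ and $Q_{**}=0$. For $K>0$ let $r_K(x)=1/(1+K\theta_x)$, and define the \emph{Green kernel}
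\begin{equation}\label{eq:green}
g_K(x,y)=\frac1{\theta_x\theta_y}\sum_{p\ge0}\ \sum_{i_1,\dots,i_p\in[n]}Q_{xi_1}r_K(i_1)Q_{i_1i_2}\dotsm r_K(i_p)Q_{i_py},\qquad x,y\in V.
\end{equation}
The term $p=0$ is $k(x,y):=Q_{xy}/(\theta_x\theta_y)$. The \emph{bubble} is
\[
B_K=\max_{x\in V}\Big\{\theta_xg_K(x,x)+\sum_{y\in V}g_K(x,y)^2\theta_y^3\Big\}.
\]

\begin{assumption}\label{ass}
$\displaystyle\lim_{K\to\infty}\limsup_{n\to\infty}B_K=0$.
\end{assumption}

Discarding finitely many $n$, we fix $K_0\ge1$ with $\sup_nB_{K_0}<\infty$ and write $g=g_{K_0}$.

A \emph{limit structure} $\fS$ consists of the following.
\begin{itemize}
\item A probability space $(S,\nu)$. We put $\bS=S\cup\{*\}$ and $\nu(\{*\})=1$.
\item Disjoint sets $I_j\subset S$, called \emph{hubs}, of measures $\theta_j^3>0$. They are indexed by an initial segment $\cJ$ of $\mathbb N$, possibly empty or infinite. We put $S_0=S\setminus\bigcup I_j$, and let $\theta(x)$ equal $\theta_j$ on $I_j$, $0$ on $S_0$ and $1$ at $*$.
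\item Symmetric kernels $g_K\in L^2(\bS^2)$ for $K\ge K_0$.
\end{itemize}

\begin{definition}\label{def:conv}
The graphs \emph{converge to} $\fS$ if, for some labelling of the vertices, there are measurable maps $\iota_n:S\to[n]$ with $\nu(\iota_n=i)=(\theta^{(n)}_i)^3$, extended by $\iota_n(*)=*$, such that
\begin{enumerate}
\item $\nu(\{\iota_n=j\}\triangle I_j)\to0$ for each $j\in\cJ$, and $\theta^{(n)}\circ\iota_n\to\theta$ in measure;
\item $g^{(n)}_K(\iota_n(\cdot),\iota_n(\cdot))\to g_K$ in $L^2(\bS^2)$ for each $K\ge K_0$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:main}
Suppose Assumption \ref{ass} holds.
\begin{enumerate}
\item Every subsequence has a further subsequence that converges to a limit structure.
\item If the graphs converge to $\fS$, then $\bzeta^{(n)}\Rightarrow\bzeta^{\fS}$ in $\ell^2_\downarrow$, where the law of $\bzeta^\fS$ depends only on $\fS$.
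\end{enumerate}
\end{theorem}

The law of $\bzeta^\fS$ is constructed from the martingale problem of Section \ref{sec:limit}. Proposition \ref{prop:static} shows that $M^{\bzeta^\fS}(h)$ is distributed as $U(*)$, where $U\ge0$ is a random function on $\bS$ satisfying, for every $K\ge K_0$,
\begin{equation}\label{eq:static}
\begin{gathered}
U(x)=h\,g_K(x,*)+\int_Sg_K(x,y)\Big[Z(dy)+\frac{K\,U(y)}{1+K\theta(y)}\,\nu(dy)\Big],\\
Z(dy)=W(dy)-\tfrac12U(y)^2\nu(dy)\ \text{ on }S_0,\qquad Z(I_j)=\theta_j\big(N(j)-\theta_jU(j)\big).
\end{gathered}
\end{equation}
Informally, $W$ is a Brownian sheet run at $y$ up to time $U(y)$, and $N(j)$ indicates whether an exponential clock of rate $\theta_j$ has rung by time $U(j)$. For the constant kernel below, \eqref{eq:static} reduces to $W^{\beta,\vartheta,\lambda}(U)=-h$.

\begin{corollary}\label{cor:AL}
In Theorem \ref{thm:main}(2), suppose that $g_K\equiv1/(\kappa_K-\lambda)$ on $\bS^2$, where $\kappa_K=\int_SK(1+K\theta)^{-1}d\nu$. Then $\bzeta^\fS$ has the law of $\bzeta^{\beta,\vartheta,\lambda}$, where $\beta=\nu(S_0)$ and $\vartheta$ lists the $\theta_j$ in decreasing order.
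\end{corollary}

\subsection{The regular case}
Let $P$ be a symmetric stochastic matrix on $[n]$ with eigenvalues $1=\rho_1\ge\rho_2\ge\dotsb$. Take
\[
Q=(1+\lambda_nn^{-1/3})P,\qquad\lambda_n\to\lambda,\qquad z_i=n^{-2/3},\qquad\theta_i=n^{-1/3}.
\]
Assumption \ref{ass} then follows from
\begin{equation}\label{eq:regB}
\lim_{K\to\infty}\limsup_{n\to\infty}\max_i\ n^{1/3}\sum_{t\ge1}t\,e^{-Kt/n^{1/3}}P^t(i,i)=0.
\end{equation}
This holds, for instance, if $nP^t(i,i)\le C(1+(n^{1/3}/t)^{d/2})$ for some $d<4$ and all $i$ and $t\ge1$.

\begin{theorem}\label{thm:regular}
Assume \eqref{eq:regB}. Suppose that $\bzeta^{(n)}\Rightarrow\bzeta$ and that $n^{1/3}(1-\rho_l)\to\gamma_l\in[0,\infty]$ for each $l$. Then, as $h\to\infty$,
\begin{equation}\label{eq:hear}
\E M^{\bzeta}(h)=\lambda+\sqrt{\lambda^2+2h}-\Big(\frac12+o(1)\Big)\sum_{l\ge1}\frac1{(\sqrt{2h}+\gamma_l)^2}.
\end{equation}
Moreover, $\bzeta$ has an Aldous--Limic law if and only if $\gamma_2=\infty$. In that case it has the law of $\bzeta^{1,0,\lambda}$.
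\end{theorem}

The two convergence hypotheses always hold along subsequences. By \eqref{eq:hear}, the law of the component sizes determines the number of finite $\gamma_l$. If $\gamma_l\asymp l^{2/d}$ for large $l$, the last term of \eqref{eq:hear} has order $h^{(d-4)/4}$, so the law also determines the spectral dimension $d$.

Here is an explicit family. Fix $\alpha\in(1/2,2]$, and place a block of $\lceil L^{3\alpha-1}\rceil$ vertices at each site of $\mathbb Z/L\mathbb Z$. Let $P$ choose a block by a step of the symmetric walk with Fourier multipliers $1-|\sin(\pi m/L)|^\alpha$, and then a uniform vertex of that block.

\begin{corollary}\label{cor:continuum}
For each $\alpha\in(1/2,2]$ and $\lambda\in\mathbb R$, the component sizes of this graph, divided by $n^{2/3}$, converge in law in $\ell^2_\downarrow$ as $L\to\infty$. Different pairs $(\alpha,\lambda)$ give different laws. None of them is an Aldous--Limic law, or a limit in Theorem \ref{thm:regular} with finitely many finite $\gamma_l$.
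\end{corollary}

\section{Connections with Related Results}\label{sec:related}

\subsection{Two types}
In \cite{Clancy}, the vertices of type $a\in\{1,2\}$ have weights $w^a_i$ satisfying the conditions of \cite{AL}, with $\sigma_a=\sum_i(w^a_i)^2$ and $\sigma_1\sim\sigma_2$. The rates are $q_{ab}w^a_iw^b_j$, where
\[
q=\Sigma^{-1/2}\mathsf A\Sigma^{-1/2}+\Lambda+o(1),\qquad\Sigma=\operatorname{diag}(\sigma_1,\sigma_2),
\]
and $\mathsf A$ has Perron eigenvalue $1$. Take $\theta_i=w^a_i/\sigma_a$. We ignore the normalization of $\theta$, which only rescales $K$ and $g_K$. Then $g_K$ is constant on pairs of types.

Let $\kappa$ be the diagonal matrix whose entries are the sums of $K\theta_i^3r_K(i)$ over each type. Let $\mathsf A_n=\Sigma^{1/2}q\Sigma^{1/2}$, and let $\Pi$ be the orthogonal projection onto $\ker(1-\mathsf A)$. Summing \eqref{eq:green} gives, for large $K$,
\[
g_K=\Sigma^{1/2}\mathsf A_n\big(1-(1-\Sigma\kappa)\mathsf A_n\big)^{-1}\Sigma^{1/2}=\Pi\big(\Pi(\kappa-\Lambda)\Pi\big)^{-1}\Pi+o(1).
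\]
If $z$ is the type-1 weight, then $*$ behaves in the limit as a vertex of type 1. The non-degeneracy hypotheses of \cite{Clancy} make $\Pi\kappa\Pi$ diverge on the range of $\Pi$ as $K\to\infty$, so Assumption \ref{ass} holds. The limit kernel has rank one in the classic and nearly bipartite regimes, and rank two in the interacting regime. Thus Theorem \ref{thm:main} gives the convergence of the type-1 masses in all three.

\subsection{Spatial models}
Put $L^{6-d}$ vertices at each site of $(\mathbb Z/L\mathbb Z)^d$, with $d\le3$, and let $P$ move to a uniform vertex at a neighbouring site. The proof of Corollary \ref{cor:continuum} applies, with $\gamma_m=2\pi^2|m|^2/d$ for $m\in\mathbb Z^d$.

At this scale, Lalley \cite{Lalley} and Lalley and Zheng \cite{LZ} proved that an SIR epidemic on $\mathbb Z^d$ converges to a super-Brownian motion killed at the rate of its own local time. These are the closest precedents for our exploration. They concern the time evolution of one epidemic in a homogeneous lattice, whereas we obtain the joint law of all components, with hubs and in any geometry.

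Assumption \ref{ass} fails for these lattice models when $d\ge4$, and for percolation on regular graphs of degree $O(n^{1/3})$. We do not treat those cases, and we do not study distances inside the components.

\subsection{Methods}
Our exploration is Sellke's threshold construction \cite{Sellke}, started from a ghost field as in \cite{AB}. Its final state is a first hitting time of an additive field in the sense of \cite{CM,CKL}, with one coordinate for each vertex.

Without depletion the exploration is a Hawkes process, and the Riccati argument of Section \ref{sec:limit} is standard for such affine models \cite{JR,ALP,Xu}. Removing depletion by a change of measure goes back to Dawson \cite{Dawson} and is used in \cite{Lalley,LZ}. Without hubs and without the quadratic term, \eqref{eq:static} is the Brownian force model of the physics literature \cite{LDW}. The compactness argument follows graphon theory \cite{LS}.

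\section{Exploring the graph}\label{sec:explore}

Assumption \ref{ass} holds from now on. The letter $C$ denotes constants that may depend on $K_0$, $\sup_nB_{K_0}$, the time horizon $T$ and the input $h$, but not on $n$ or on the vertex. Note that $g(x,*)\le C$ and $\sum_yg(x,y)\theta_y^3\le C$. For $K_0\le K\le K'$ the resolvent identity reads
\begin{equation}\label{eq:res}
g_K(x,y)-g_{K'}(x,y)=(K'-K)\sum_{i\in[n]}g_K(x,i)r_K(i)r_{K'}(i)g_{K'}(i,y)\theta_i^3\ \in[0,(K'-K)B_K].
\end{equation}

\subsection{The threshold dynamics}
Give each $i\in[n]$ an independent \emph{clock}. This is a Poisson process of rate $\theta_i$, with first point $\ell_i$, in which each later point is deleted independently with probability $a_i$. The number $a_i\in[0,1]$ may depend on $\ell_i$. The \emph{true system} has $a_i\equiv1$; other choices will be used to regularize it.

Let the \emph{input} $h(t)$ be a non-decreasing right-continuous step function with finitely many steps and $h(0-)=0$. Let $N_t(i)$ count the points of the clock of $i$ in $[0,U_t(i)]$. We say that $i$ \emph{fires} when $N(i)$ jumps. Set $F_t(i)=\theta_iN_t(i)$ and $F_t(*)=h(t)$, and let
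\begin{equation}\label{eq:dyn}
X_t(y)=\int_{[0,t]}e^{-(t-s)/\theta_y}\,dF_s(y),\qquad U_t(x)=\sum_{y\in V}k(x,y)\big(F_t(y)-X_t(y)\big).
\end{equation}
These rules define $U$ one firing at a time. It is continuous and non-decreasing in $t$, and it increases if points are added to the clocks or if $h$ is increased. It is dominated by the linear Hawkes process $a_i\equiv0$, so it has all moments.

Put $Z_t(*)=h(t)$ and, for $i\in[n]$,
\[
Z_t(i)=\theta_iN_t(i)-\theta_i^2U_t(i)=m_t(i)-D_t(i),\qquad D_t(i)=a_i\theta_i^2\big(U_t(i)-\ell_i\big)_+.
\]
We call $D$ the \emph{depletion}. The $m(i)$ are orthogonal martingales with jumps of size $\theta_i$, and
\[
\langle m(i)\rangle=\theta_i^3U(i)-\theta_iD(i),\qquad d\langle m(i)\rangle\le\theta_i^3\,dU(i).
\]

By \eqref{eq:green}, $g_K(x,y)r_K(y)$ is the Laplace transform of a positive measure $dR_t(x,y)$ on $[0,\infty)$. We put $R_t=0$ for $t\le0$. Substituting $F(i)=Z(i)+\theta_i^2U(i)$ in \eqref{eq:dyn} and solving the resulting linear system by Laplace transform gives
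\begin{equation}\label{eq:volterra}
U_t(x)=\sum_{y\in V}\int_{[0,t]}R_{t-s}(x,y)\,dZ_s(y)=\sum_{y\in V}\int_0^tZ_{t-s}(y)\,dR_s(x,y).
\end{equation}

\begin{lemma}\label{lem:R}
For $t\le T$ we have $R_t\le Cg$, and $t\mapsto R_t(x,*)$ is $C$-Lipschitz. For $\delta\le1/K_0$ and $x\in V$,
\[
\int_{-\delta}^T\sum_{y\in[n]}\big(R_{u+\delta}(x,y)-R_u(x,y)\big)^2\theta_y^3\,du\le C\delta\sqrt{B_{1/\delta}}.
\]
\end{lemma}

\begin{proof}
The Laplace transform gives $R_t\le e^{K_0t}g$. The measure $dR(x,*)$ is the convolution of the density $e^{-t}$ with a positive measure of transform $g_K(x,*)$. So its density is at most $e^{K_0t}g(x,*)\le C$.

The operator $\cL\varphi(i)=\theta_i^{-1}\big(\sum_jk(i,j)\theta_j^2\varphi(j)-\varphi(i)\big)$ is self-adjoint on $L^2([n],\theta^3)$. Its spectrum lies below $K_0$, because \eqref{eq:green} converges. With $b=k(x,\cdot)/\theta$ we have $(K-\cL)^{-1}b=g_K(x,\cdot)r_K$. Hence $\partial_sR_s(x,\cdot)=e^{s\cL}b$ on $[n]$. Expanding the square, the left side of the claim is at most
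\[
2e\delta\int_0^{T+\delta}\!\!\int_0^\infty e^{-v/\delta}\langle e^{2s\cL}b,e^{v\cL}b\rangle\,dv\,ds\le C\delta\big\langle(K_0-\cL)^{-1}b,(\delta^{-1}-\cL)^{-1}b\big\rangle.
\]
The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\begin{lemma}\label{lem:mom}
Uniformly in the $a_i$, for $s\le t\le T$ and $\delta\le1/K_0$,
\[
\E[U_t(x)-U_s(x)]\le C(t-s),\qquad\E U_T(x)^2\le C,
\]
\[
\E\sum_{p\le T/\delta}\big(U_{(p+1)\delta}(x)-U_{p\delta}(x)\big)^2\le C\big(\delta+\sqrt{B_{1/\delta}}\big).
\]
If the graphs converge, the functions $U_T^2$ are uniformly integrable under $\PR\otimes\nu$.
\end{lemma}

\begin{proof}
Both $R$ and $D$ are non-decreasing, so \eqref{eq:volterra} gives
\[
0\le U_t(x)-U_s(x)\le C(t-s)+\sum_{y\in[n]}\int_0^t(R_{t-u}-R_{s-u})(x,y)\,dm_u(y).
\]
Taking means gives the first bound, and hence $d\,\E\langle m(y)\rangle_u\le C\theta_y^3\,du$. Taking second moments and using Lemma \ref{lem:R} gives the other two.

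For the last claim, take $s=0$ and split the sum according to whether $g(x,y)\le b$. The first part has jumps at most $Cb$ and bracket at most $Cb^2\sum_y\theta_y^3U_T(y)$. By the Burkholder inequality its fourth moment is bounded. The second part has squared $L^2(\PR\otimes\nu)$ norm at most $C\iint g^21_{[g>b]}$. This is uniformly small for large $b$, since $g^{(n)}$ converges in $L^2$.
\end{proof}

\subsection{Comparing systems}
Let $U^{(i)}\le U$ be the system in which the clock of $i$ is emptied. It is independent of that clock.

\begin{lemma}\label{lem:compare}
\begin{enumerate}
\item Writing $\E_i$ for expectation given the clock of $i$,
\[
\E_i[U_T(x)-U^{(i)}_T(x)]\le\theta_iR_T(x,i)\,\E_iN_T(i).
\]
\item Let $U$ be the true system, and let $U'\ge U$ use the same Poisson processes with parameters $a_i$. Then
\[
\E[U'_T(x)-U_T(x)]\le\sum_iR_T(x,i)\,\E[(1-a_i)D_T(i)].
\]
\item If $a_i=1_{[\ell_i\le H]}$ for some $H\le\infty$, then for all $L\ge0$,
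\[
\E[D_T(i);\ell_i>L]\le C\theta_i^3\,\E\big[(U_T(i)-L)_+^2+(U_T(i)-L)_+\big].
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We use the second form of \eqref{eq:volterra}. In each system the martingales have mean zero.

(1) For $y\ne i$, the martingale $m(y)$ also has mean zero under $\E_i$, and $D(y)$ is an increasing function of $U(y)$. So $\E_i[Z(y)-Z^{(i)}(y)]\le0$. For $y=i$ we have $Z(i)-Z^{(i)}(i)\le\theta_iN(i)$.

(2) Since $D'(i)\ge a_iD(i)$, we have $\E[Z'(i)-Z(i)]\le\E[(1-a_i)D(i)]$.

(3) If $\ell_i=\ell\le H$, the clock has one point, and $N_T(i)$ is the indicator of $U^{(i)}_T(i)\ge\ell$. By (1) and $\theta_iR_T(i,i)\le C\theta_ig(i,i)\le C$,
\[
\E_i(U_T(i)-\ell)_+\le\E(U^{(i)}_T(i)-\ell)_++C\,\PR(U_T^{(i)}(i)\ge\ell).
\]
Now use $U^{(i)}\le U$ and integrate over $\ell>L$. The density of $\ell_i$ is at most $\theta_i$.
\end{proof}

\subsection{The final state}
Consider the true system with constant input $h$. Almost surely, the set of vertices that ever fire is the least set $A(h)$ with
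\[
A(h)=\Big\{i:\theta_i\ell_i\le hz_i+\sum_{j\in A(h)}Q_{ij}\Big\}.
\]
Its mass is $M_n(h):=U_\infty(*)$.

The $\theta_i\ell_i$ are standard exponentials. By lack of memory, when a vertex $j$ is added it brings in each remaining $i$ independently with probability $1-e^{-Q_{ij}}$. Raising $h$ brings in $i$ at rate $z_i$. Hence $(A(h))_{h\ge0}$ is distributed as the union of the components of $G(Q)$ that contain a marked vertex, when each $i$ is marked at rate $z_i$. In particular,
\begin{equation}\label{eq:sellke}
(M_n(h))_{h\ge0}\overset{d}{=}\big(M^{\bzeta^{(n)}}(h)\big)_{h\ge0}.
\end{equation}

\begin{lemma}\label{lem:final}
For $K\ge K_0$ and $x\in V$ we have $\E U_\infty(x)\le(h+K^2)\sqrt{B_K}$. Moreover, with $C$ independent of $T$,
\[
\int_0^\infty\sum_{y\in V}\E X_t(y)\,dt\le C,\qquad\E\big[1-e^{-(M_n(h)-U_T(*))}\big]\le C/T.
\]
\end{lemma}

\begin{proof}
Let $u=\E U_\infty$. Up to a null event, $j$ fires exactly when $\ell_j\le U^{(j)}_\infty(j)$. Use Jensen's inequality and the bound $1-e^{-y}\le ry+(1-r)^2$, valid for $0<r\le1$, to get
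\[
\PR(j\in A(h))\le1-e^{-\theta_ju(j)}\le r_K(j)\theta_ju(j)+K^2\theta_j^2.
\]
Insert this into $u(x)=hk(x,*)+\sum_jk(x,j)\theta_j\PR(j\in A(h))$ and iterate. This gives $u(x)\le hg_K(x,*)+K^2\sum_jg_K(x,j)\theta_j^3$, which proves the first bound.

Next, $\int_0^\infty X_t(y)\,dt=\theta_yF_\infty(y)$. The means of these variables sum to at most $h+\sum_j\theta_j^3u(j)\le C$.

For the last bound, let $A_t$ be the set fired by time $t$. Then
\[
M_n(h)-U_t(*)=z(A(h)\setminus A_t)+\sum_jk(*,j)X_t(j),\qquad k(*,j)\le C,
\]
where $z(\cdot)$ denotes mass. Given the past, $A(h)\setminus A_t$ is distributed as the union of the marked components of a fresh graph on $[n]\setminus A_t$. Here $i$ is marked with probability at most $\theta_i\sum_yk(i,y)X_t(y)$. The component $\mathcal C(i)$ of $i$ in $G(Q)$ satisfies $\E[1-e^{-z(\mathcal C(i))}]=\PR(i\in A(1))$. Since $1-e^{-x}$ is subadditive, the conditional mean of $1-e^{-z(A(h)\setminus A_t)}$ is at most
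\[
\sum_yX_t(y)\sum_ik(y,i)\theta_i\PR(i\in A(1))\le C\sum_yX_t(y),
\]
by the first bound with $h=1$. Finally, $M_n(h)-U_t(*)$ decreases in $t$, so we may average over $t\in[0,T]$.
\end{proof}

\section{The limiting equation}\label{sec:limit}

In this section and the next, the graphs converge to $\fS$. We regard functions on $V$ as functions on $\bS$ through $\iota_n$, and call them \emph{vertex functions}.

All limit objects and test functions are taken measurable for the $\sigma$-field generated by the hubs and the functions $g_Kf$, $f\in L^2(\bS)$. The hubs are atoms of this $\sigma$-field. Every bounded measurable function is an $L^2$ limit of uniformly bounded vertex functions. Indeed, such limits form an algebra that is closed under bounded convergence and contains the truncated generators.

For a.e.\ $(x,y)$, the function $g_K(x,y)/(1+K\theta(y))$, $K>K_0$, is a limit of Laplace transforms along a subsequence. It is therefore the transform of a measure $dR_t(x,y)$, and $R_t\le Cg$ for $t\le T$. For continuous $\chi$ of compact support in $[0,\infty)$,
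\begin{equation}\label{eq:Rconv}
\int\chi\,dR^{(n)}\longrightarrow\int\chi\,dR\qquad\text{in }L^2(\bS^2).
\end{equation}
To see this, approximate $e^{(K_0+1)t}\chi(t)$ uniformly by polynomials in $e^{-t}$.

For bounded $f$ on $[0,T]\times\bS$, extended by zero to later times, put
\[
\cG f(s,y)=\int_{\bS}\int_{[0,\infty)}f(s+u,x)\,dR_u(x,y)\,\nu(dx).
\]
Then $\|\cG f\|_\infty\le C\|f\|_\infty$. For $H\in\mathbb N\cup\{\infty\}$ let
\[
\Phi_H(u)=\int_0^u(s\wedge H)\,ds,\qquad a_j=(1-1/H)1_{[j\le H]}\quad(j\in\cJ).
\]

\begin{definition}
A \emph{solution of} $(E_H)$ with input $h$ consists of the following adapted objects.
\begin{enumerate}
\item A continuous $L^2(\bS)$-valued process $U$ with $U_0=0$ and $\E\|U_t\|_2^2<\infty$. For a.e.\ $x$, the path $t\mapsto U_t(x)$ is continuous and non-decreasing.
\item A continuous orthogonal martingale measure $W$ on $S_0$, in the sense of \cite{Walsh}, with $\langle W(\varphi)\rangle_t=\int_{S_0}\varphi^2U_t\,d\nu$.
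\item Counting processes $N(j)$, $j\in\cJ$, with no common jumps. Their compensators are $\theta_j\int Y(j)\,dU(j)$, where $Y_s(j)=1-a_j1_{[N_{s-}(j)\ge1]}$.
\end{enumerate}
Define
\[
Z_t(\varphi)=h(t)\varphi(*)+W_t(\varphi)-\int_{S_0}\varphi\,\Phi_H(U_t)\,d\nu+\sum_{j\in\cJ}\varphi(j)\theta_j\big(N_t(j)-\theta_jU_t(j)\big).
\]
On $S$, this is a martingale measure minus an increasing measure $D_t$, which we require to be finite. Finally we require that, for every $T$ and every bounded measurable $f$ on $[0,T]\times\bS$,
\begin{equation}\label{eq:E}
\iint f\,dU\,d\nu=\int\cG f\,dZ\qquad\text{a.s.}
\end{equation}
\end{definition}

\begin{proposition}\label{prop:unique}
For $H<\infty$, the law of $U$ is the same for all solutions of $(E_H)$.
\end{proposition}

\begin{proof}
Fix $T$. We first remove the depletion. Let $\Gamma$ be the stochastic exponential of
\[
\iint(U\wedge H)\,dW+\sum_{j\le H}\int\Big(\frac1{Y(j)}-1\Big)\big(dN(j)-\theta_jY(j)\,dU(j)\big).
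\]
Recall that $1/H\le Y\le1$. Let $\tau_p=T\wedge\inf\{t:\int U_t\,d\nu\ge p\}$. Up to $\tau_p$ the brackets and compensators are bounded, so $\QQ_p=\Gamma_{\tau_p}\PR$ is a probability measure.

Since $U(x)$ is continuous, $\int_0^t(U\wedge H)\,dU=\Phi_H(U_t)$. By Girsanov's theorem, under $\QQ_p$ and up to $\tau_p$, the restriction of $Z$ to $S$ is a martingale measure. Its continuous part has the same bracket as $W$, and $N(j)$ has compensator $\theta_jU(j)$.

Apply \eqref{eq:E} to $f=1$ under $\PR$. Since $\cG1\ge0$ and $D$ increases,
\[
\int U_{\tau_p}\,d\nu\le\E\Big[\int U_T\,d\nu\,\Big|\,\mathcal F_{\tau_p}\Big]\le C+\int_{[0,\tau_p]\times S}\cG1\,dZ.
\]
The inequality between the outer terms also holds $\QQ_p$-a.s., and the last integral has $\QQ_p$-mean zero. So $\QQ_p(\tau_p<T)\le C/p$, and hence $\E\Gamma_T=1$. Under the equivalent measure $\QQ=\Gamma_T\PR$, the description of $Z$ above holds on all of $[0,T]$.

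We now identify the $\QQ$-law of $(U,Z)$. Let $\psi(\varphi)=\theta^{-2}(e^{-\theta\varphi}-1+\theta\varphi)$ on the hubs, $\psi(\varphi)=\varphi^2/2$ on $S_0$, and $\psi=0$ at $*$. For bounded deterministic $\varphi$,
\[
\mathcal E_t(\varphi)=\exp\Big(-\int_{[0,t]\times S}\varphi\,dZ-\iint_{[0,t]\times S}\psi(\varphi)\,dU\,d\nu\Big)
\]
is a positive local martingale under $\QQ$.

Take $f$ on $[0,T]\times\bS$ and $f'$ on $[0,T]\times S$ with small supremum norms. By the contraction principle, the equation $\varphi=f'+\cG(f-\psi(\varphi))$ has a small bounded solution on $[0,T]\times S$. Applying \eqref{eq:E} to $f-\psi(\varphi)$ gives
\[
\exp\Big(-\iint f\,dU\,d\nu-\int f'\,dZ\Big)=e^{-c}\,\mathcal E_T(\varphi),\qquad c=\int\cG(f-\psi(\varphi))(s,*)\,dh(s).
\]
Take $f$ to be a small negative constant and $f'=0$. Since $\mathcal E(\varphi)$ is a supermartingale, $\int U_T\,d\nu$ has a finite exponential moment under $\QQ$.

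Also $\mathcal E(\varphi)^2\le\mathcal E(4\varphi)^{1/2}\exp\big(\frac12\iint\psi(4\varphi)\,dU\,d\nu\big)$. By Cauchy--Schwarz, $\mathcal E(\varphi)$ is therefore bounded in $L^2$ over stopping times when $\varphi$ is small, and so has mean $1$.

Thus the moment generating function of $\iint f\,dU\,d\nu+\int f'\,dZ$ is determined near the origin, for all bounded $f$ and $f'$. This determines the $\QQ$-law of $(U,Z)$. The stochastic integrals in $\Gamma_T$ are limits in probability of Riemann sums that are functions of $(U,Z)$. So the $\QQ$-law of $(U,\Gamma_T)$ is determined, and with it the $\PR$-law of $U$.
\end{proof}

\section{Weak convergence of $U$}\label{sec:weak}

Choose finite $J_n\uparrow|\cJ|$ so slowly that $\sum_{j\le J_n}\nu(\{\iota_n=j\}\triangle I_j)\to0$. Call the vertices $j\le J_n$ \emph{hubs} and the others \emph{dust}. By Definition \ref{def:conv}(1), $\theta_i\to0$ uniformly on the dust. By \eqref{eq:res}, $\theta_ig(i,i)\le B_K+CK\theta_i$ for every $K\ge K_0$. Hence
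\begin{equation}\label{eq:dust}
\max_{i>J_n}\big(\theta_i+\theta_ig(i,i)\big)\longrightarrow0.
\end{equation}

Let $U^{n,H}$ be the system with $a_j=(1-1/H)1_{[j\le H]}$ on the hubs and $a_i=1_{[\ell_i\le H]}$ on the dust. Thus $U^{n,\infty}$ is the true system. For all $i$,
\begin{equation}\label{eq:D}
\E D_T(i)\le C\theta_i^3,
\end{equation}
where $C$ may depend on $H$. This follows from Lemmas \ref{lem:mom} and \ref{lem:compare}(3), except for the finitely many hubs $j\le H<\infty$. For those it follows from $D\le\theta_j^2U$.

\begin{proposition}\label{prop:conv}
For each $H\le\infty$, the sequence $U^{n,H}$ is tight in $C([0,\infty),L^2(\bS))$. Every subsequential limit is part of a solution of $(E_H)$. Along a further subsequence, $Z^n_t(\varphi_n)\Rightarrow Z_t(\varphi)$ jointly with $U$, whenever uniformly bounded vertex functions $\varphi_n$ converge to $\varphi$ in $L^2$.
\end{proposition}

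\begin{proof}
We omit the superscripts $n,H$ when no confusion can arise.

\emph{Step 1: tightness.} Let $\Delta_s(x,y)$, $s\le T$, be a deterministic kernel that is a vertex function of $y$. Split $Z$ into the input, the martingale and the depletion. Lemma \ref{lem:mom} and \eqref{eq:D} give
\begin{equation}\label{eq:est}
\E\int\Big|\sum_y\int\Delta_s(x,y)\,dZ_s(y)\Big|\,\nu(dx)\le C\big\|\sup_s|\Delta_s|\big\|_{L^2(\bS^2)}.
\end{equation}
Fix $t$ and a $C^1$ function $\chi$ with $1_{[0,t]}\le\chi\le1_{[0,t+\delta]}$. Then $\E\|\int\chi\,dU-U_t\|_1\le C\delta$, and
\[
\int\chi\,dU(x)=\sum_y\int\Psi^n_s(x,y)\,dZ_s(y),\qquad\Psi^n_s=\int\chi(s+u)\,dR^{(n)}_u.
\]
We have $|\partial_s\Psi_s^n|\le C_\chi g^{(n)}$. By \eqref{eq:Rconv}, $\Psi^n$ therefore converges to a limit $\Psi$ in the norm on the right of \eqref{eq:est}.

Choose a finite partition of $\bS$ into cells of positive measure, such that averaging over cells in $x$ changes $\Psi$ by at most $\delta$ in this norm. Approximate it by partitions of $V$, and let $\Pi_n$ average over their cells. Then \eqref{eq:est} gives
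\begin{equation}\label{eq:proj}
\limsup_n\E\|U_t-\Pi_nU_t\|_1\le C\delta.
\end{equation}
Together with the uniform integrability in Lemma \ref{lem:mom}, this shows that $U_t$ is tight in $L^2(\bS)$.

Since $U$ is monotone in $t$, the bound on squared increments in Lemma \ref{lem:mom} controls its modulus of continuity. This gives tightness of the paths. The same bound passes to the limit. Letting $\delta\to0$ there shows that $t\mapsto U_t(x)$ has no jumps for a.e.\ $x$.

\emph{Step 2: depletion of the dust.} We claim that, for each $t$,
\begin{equation}\label{eq:lln}
\sum_{i>J_n}\varphi_n(i)D_t(i)-\int_{S_0}\varphi\,\Phi_H(U_t)\,d\nu\longrightarrow0\quad\text{in probability}.
\end{equation}
It suffices to prove this with $D_t(i)1_{[\ell_i\le L]}$ and $\Phi_L$ in place of $D_t(i)$ and $\Phi_H$, for finite $L\le H$. If $H<\infty$, take $L=H$. If $H=\infty$, let $L\to\infty$ and use Lemma \ref{lem:compare}(3) and uniform integrability.

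Compare $U$ with $U^{(i)}$ by Lemma \ref{lem:compare}(1), once given the clock of $i$ and once on average. On the event $\ell_i\le L$ this gives
\[
\E_i|U_t-\Pi_nU_t|(i)\le\E|U_t-\Pi_nU_t|(i)+C\theta_i\big(g(i,i)+\|\Pi_ng(\cdot,i)\|_\infty\big).
\]
For a fixed partition, the last term tends to zero uniformly on the dust by \eqref{eq:dust}. Since $\PR(\ell_i\le L)\le L\theta_i$,
\[
\E\sum_{i>J_n}\theta_i^21_{[\ell_i\le L]}|U_t-\Pi_nU_t|(i)\le L\,\E\|U_t-\Pi_nU_t\|_1+o(1).
\]
By \eqref{eq:proj}, and since $\Phi_L$ is Lipschitz, we may replace $U_t$ by $\Pi_nU_t$ in both terms of \eqref{eq:lln}.

Fix a cell $I$ and a number $u\ge0$. The sum of the independent variables $\varphi_n(i)\theta_i^2(u-\ell_i)_+1_{[\ell_i\le L]}$ over the dust in the cell has vanishing variance. Its mean tends to $\Phi_L(u)\int_{I\cap S_0}\varphi\,d\nu$. As a function of $u$, the sum has a tight Lipschitz constant, so the convergence is locally uniform in $u$. The values of $\Pi_nU_t$ are tight, and \eqref{eq:lln} follows.

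\emph{Step 3: the noise.} The martingale $\sum_{i>J_n}\varphi_n(i)m(i)$ has vanishing jumps. By \eqref{eq:D} and \eqref{eq:dust}, its bracket is $\int_{S_0}\varphi^2U_t\,d\nu+o(1)$. For each fixed hub $j$, the compensator of $N(j)$ is $C$-tight by Step 1. So all these processes are tight \cite[Theorem VI.4.13]{JS}.

Pass to a joint limit with $U$, using a countable dense family of functions $\varphi$. The martingales have bounded fourth moments. Hence they remain martingales in the limit, and so do their products minus their brackets \cite[Proposition IX.1.12]{JS}. This produces $W$ and the $N(j)$ with the required brackets and compensators. Orthogonality excludes common jumps.

By Lemma \ref{lem:mom} and \eqref{eq:D}, the hubs $J<j\le J_n$ contribute little to $Z^n$ when $J$ is large. With \eqref{eq:lln}, this gives $Z^n_t(\varphi_n)\Rightarrow Z_t(\varphi)$ jointly with $U$. The bounds \eqref{eq:D} and \eqref{eq:est} persist in the limit, and \eqref{eq:est} extends the convergence to all $\varphi$.

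\emph{Step 4: the equation.} For $f(t,x)=\chi(t)\varphi(x)$ with $\chi\in C^1$ of compact support, \eqref{eq:volterra} is the discrete form of \eqref{eq:E}. As in Step 1, the discrete integrands converge to $\cG f$ in the norm of \eqref{eq:est}. In this norm $\cG f$ is a limit of step functions of $s$. Step 3 and \eqref{eq:est} therefore give \eqref{eq:E} for such $f$. The monotone class theorem gives it for all $f$.
\end{proof}

\begin{proposition}\label{prop:true}
The process $U^{n,\infty}$ converges in law. Its limit depends only on $\fS$ and the input. The finite-dimensional laws of the limit in $L^1(\bS)$ are the limits, as $H\to\infty$, of those of the solution of $(E_H)$.
\end{proposition}

\begin{proof}
For $H<\infty$, Propositions \ref{prop:unique} and \ref{prop:conv} show that $U^{n,H}$ converges to the unique solution of $(E_H)$. By Lemma \ref{lem:compare}(2) and (3),
\[
\limsup_n\E\|U_T^{n,H}-U_T^{n,\infty}\|_1\le C\Big(\frac1H+\sum_{j\in\cJ,\,j>H}\theta_j^3+\sup_n\E\int\big(v_n^2+v_n\big)\,d\nu\Big),
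\]
where $v_n=(U^{n,\infty}_T-H)_+$ and $C$ does not depend on $H$. The right side tends to zero as $H\to\infty$, by Lemma \ref{lem:mom}.
\end{proof}

\begin{proposition}\label{prop:static}
Take constant input $h$, and a limit of the true system as in Proposition \ref{prop:conv}. As $t\to\infty$, the processes $U_t$, $W_t$ and $N_t$ have limits $U$, $W$ and $N$. These satisfy \eqref{eq:static} when tested against bounded functions, and $M_n(h)\Rightarrow U(*)$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:final}, $\E U_t(x)\le C$ uniformly in $t$. So $U_t$ converges monotonically, and the martingale part of $Z$ converges in $L^2$. The last bound of that lemma gives $M_n(h)\Rightarrow U(*)$.

In \eqref{eq:dyn}, write $F(i)=Z(i)+\theta_i^2r_K(i)U(i)+K\theta_i^3r_K(i)U(i)$ and iterate the middle term. This gives the exact identity
\[
U_t(x)=\sum_{y\in V}g_K(x,y)\big(Z_t(y)-X_t(y)\big)+\sum_{i\in[n]}g_K(x,i)K\theta_i^3r_K(i)U_t(i).
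\]
Test it against a bounded $\varphi\ge0$ and let $n\to\infty$. By Lemma \ref{lem:final} and Fatou's lemma, the quantity
\[
Z_t(g_K\varphi)+\int_S\frac{K\,U_t}{1+K\theta}\,g_K\varphi\,d\nu-\int\varphi\,U_t\,d\nu
\]
is integrable over $t\in(0,\infty)$ almost surely. Each of its terms converges as $t\to\infty$, the depletion by monotonicity. So its limit is zero, which is \eqref{eq:static}.
\end{proof}

\section{Proof of Main Results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:main}}
(1) Fix a rational $K\ge K_0$. Let $f_p$ be orthonormal eigenfunctions of $g_K$ on $L^2(V,\theta^3)$, with eigenvalues $|\mu_1|\ge|\mu_2|\ge\dotsb$. Then $\mu_p^2\le2B_K/p$ and $|\mu_pf_p|\le\sqrt{B_K}$. Project \eqref{eq:res} onto the span of the $f_q$ with $q>p$. This gives, for every $K'\ge K$,
\[
\sum_{q>p}\mu_q^2\le2B_{K'}\big(1+K'|\mu_{p+1}|\big)^2.
\]
By Assumption \ref{ass}, $\lim_p\limsup_n\sum_{q>p}\mu_q^2=0$.

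Label the vertices by decreasing $\theta_i$. Attach to vertex $i$ the sequence made of $\theta_i$, the indicators $1_{[i=j]}$ for $j\ge1$, and the values $\mu_pf_p(i)$ for all $p$ and all rational $K\ge K_0$. This sequence lies in a fixed compact product space. Pass to a subsequence along which its law under $\theta^3$ converges, as do all the numbers $\mu_p$ and $\mu_pf_p(*)$.

Skorohod's representation realizes this convergence almost surely on one space. Using an additional uniform variable to select a vertex with the given sequence, we obtain the maps $\iota_n$.

The limits of the indicators define the hubs, and Definition \ref{def:conv}(1) follows from the ordering of the $\theta_i$. Each term $\mu_pf_p\otimes f_p$ converges in $L^2$; it tends to zero if $\mu_p\to0$. With the tail bound, this gives Definition \ref{def:conv}(2) for rational $K$. The Lipschitz bound in \eqref{eq:res} extends it to all $K$.

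(2) By \eqref{eq:sellke} and Lemma \ref{lem:final},
\[
\E\sum_l\zeta^{(n)}_l\big(1-e^{-h\zeta_l^{(n)}}\big)\le(h+K^2)\sqrt{B_K}.
\]
Hence $\E\sum_l\zeta_l^{(n)}1_{[\zeta^{(n)}_l>1/h]}$ is bounded in $n$ for each $h$, and
\[
\E\sum_l(\zeta^{(n)}_l)^21_{[\zeta^{(n)}_l\le1/h]}\le2(1+K^2/h)\sqrt{B_K}.
\]
Taking $K$ large and then $h$ large shows that $\bzeta^{(n)}$ is tight in $\ell^2_\downarrow$.

Fix $h_1<\dots<h_p$, and use the input equal to $h_q$ on $[(q-1)T,qT)$. By monotonicity, $U_{qT}(*)$ is at most $M_n(h_q)$. It is at least the value at time $T$ of the system with the same clocks and constant input $h_q$. By Lemma \ref{lem:final}, the vector $(U_{qT}(*))_q$ therefore approximates $(M_n(h_q))_q$ in probability as $T\to\infty$, uniformly in $n$. By Proposition \ref{prop:true}, $(M_n(h_q))_q$ converges to a law that depends only on $\fS$.

If $\bzeta$ is a subsequential limit of $\bzeta^{(n)}$, this law is that of $(M^{\bzeta}(h_q))_q$. Indeed, the terms $l>L$ contribute at most $h\sum_{l>L}\zeta_l^2$ to the conditional mean of $M^{\bzeta}(h)$. So the law of $M^{\bzeta}$, and hence that of $\bzeta$, is determined by $\fS$. \qed

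\subsection{Proof of Corollary \ref{cor:AL}}
Assumption \ref{ass} forces $\kappa_K\to\infty$. So $\beta>0$ or $\vartheta\notin\ell^2$, and $\sigma:=1/\sum_i\theta_i^2\to0$. Consider the rank-1 graphs with masses $z'_i=\sigma\theta_i$ and rates $(\sigma^{-1}+\lambda)z'_iz'_j$. For them \eqref{eq:green} is a geometric series, which tends to $1/(\kappa_K-\lambda)$ uniformly on $V^2$. They therefore satisfy Assumption \ref{ass} and converge to the same $\fS$. By \cite{AL}, their masses converge to $\bzeta^{\beta,\vartheta,\lambda}$. \qed

\subsection{Proof of Theorem \ref{thm:regular}}
Put $\eps=n^{-1/3}$ and $r=1/(1+K\eps)$. On $[n]$, the kernel $g_K$ acts on $L^2(\nu)$ as $\eps Q(1-rQ)^{-1}$. Its entries involving $*$ tend uniformly to $1/(K-\lambda)$. For $i\in[n]$,
\[
\theta_ig_K(i,i)+\sum_{j\in[n]}g_K(i,j)^2\theta_j^3=\eps^{-1}\sum_{t\ge1}\big(r^{t-1}+(t-1)r^{t-2}\big)Q^t(i,i).
\]
So \eqref{eq:regB} implies Assumption \ref{ass}.

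Pass to a subsequence converging to some $\fS$. It has no hubs, and $\bzeta$ has the law of $\bzeta^\fS$. On $L^2(S)$ the operator $g_K$ has non-zero eigenvalues $1/(K-\lambda+\gamma_l)$, and $g_K1=1/(K-\lambda)$. If $\gamma_2=\infty$, then $g_K$ is constant and Corollary \ref{cor:AL} gives $\bzeta^{1,0,\lambda}$.

\emph{The expansion.} Norms and integrals below are over $S$, and asymptotics are as $h\to\infty$. Let $s=\sqrt{\lambda^2+2h}$ and $c=\lambda+s$, so that $h+\lambda c=c^2/2$. Write
\[
b(x)=\int g_c(x,y)^2\nu(dy),\qquad\bar b=\int b\,d\nu=\sum_l(s+\gamma_l)^{-2},\qquad b^*=\|b\|_\infty.
\]
By Assumption \ref{ass}, $b^*\to0$.

Take $K=c$ in \eqref{eq:static}. Comparing the equation at $*$ with its integral over $S$ shows that $M:=U(*)=\int U\,d\nu$. Since $cU-U^2/2=c^2/2-(U-c)^2/2$, the equation on $S$ becomes
\begin{equation}\label{eq:wY}
U-c=w-Y,\qquad w(x)=W(g_c(x,\cdot)),\qquad Y=\tfrac12\,g_c\big[(U-c)^2\big]\ge0.
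\end{equation}
As $\E w=0$, we get $\E U\le c$. Therefore $\E w(x)^2\le c\,b(x)$, and $0\le U\le c+w$ gives $\E U(x)^2\le Cc^2$. Here and below $C$ is independent of $h$. The Burkholder and Minkowski inequalities now give
\[
\E w(x)^4\le C\,\E\Big(\int g_c(x,y)^2U(y)\,\nu(dy)\Big)^2\le Cc^2b(x)^2.
\]

We claim that $(U-c)^2\le\frac32cY+9w^2$ pointwise. If $Y\le2|w|$, then $|U-c|\le3|w|$. Otherwise $U<c$, so $|U-c|\le\min(c,\frac32Y)$. This proves the claim.

The operator $g_c$ preserves positivity and has norm $1/s$. Also $\|Y\|_2<\infty$, since $Y\le c+w$. Hence
\[
\|Y\|_2\le\frac{3c}{4s}\|Y\|_2+\frac9{2s}\|w^2\|_2.
\]
Since $c/s\to1$, we conclude that $\E\|Y\|_2^2\le Cb^*\bar b=o(\bar b)$. Moreover,
\[
\E\|w\|_2^2=\int b\,\E U\,d\nu=c\bar b-\int b\,\E Y\,d\nu=c\bar b+o(\bar b).
\]
Thus $\E\|U-c\|_2^2\sim c\bar b$. Integrating \eqref{eq:wY} gives
\[
c-\E M=\frac{\E\|U-c\|_2^2}{2s}\sim\frac{\bar b}2,
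\]
which is \eqref{eq:hear}.

\emph{The limit is not an Aldous--Limic law if $\gamma_2<\infty$.} Let $v=\frac12\E\|U-M\|_2^2$. Integrating \eqref{eq:static} and taking means gives
\begin{equation}\label{eq:wald}
h+\lambda\E M-\tfrac12\E M^2=v.
\end{equation}
By the estimates above, $v=o(c)$ and $M/c\to1$ in $L^2$. The average $\bar w=\int w\,d\nu=W(1)/s$ satisfies $\E\bar w^2\le c/s^2$. Since $\gamma_2<\infty$, we have $\bar b-s^{-2}\ge(\frac12-o(1))\bar b$. So $\E\|w-\bar w\|_2^2\ge(\frac12-o(1))c\bar b$, which dominates $\E\|Y\|_2^2$. Therefore $v>0$ for large $h$.

Suppose that $\bzeta$ has the law of $\bzeta^{\beta,\vartheta,\lambda'}$. Then we may realize $M$ as the first passage time of $W^{\beta,\vartheta,\lambda'}$ below $-h$. This process equals
\[
\lambda't-\tfrac\beta2t^2-\sum_j\vartheta_j^2(t-\xi_j)_+
\]
plus a martingale whose bracket is at most $Ct$. By dominated convergence, the sum has mean $o(t^2)$. So the process is $-\beta t^2/2+o(c^2)$ in probability, uniformly on $[0,2c]$. Since $M/c\to1$ and $h\sim c^2/2$, this forces $\beta=1$.

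Optional stopping at $M$, combined with \eqref{eq:wald}, now gives
\[
\E\sum_j\vartheta_j^2(M-\xi_j)_+=(\lambda'-\lambda)\E M+v.
\]
Divide by $\E M$ and let $h\to\infty$. Fatou's lemma gives $\sum_j\vartheta_j^2\le\lambda'-\lambda$. But then the left side is at most $(\lambda'-\lambda)\E M$, so $v\le0$. This is a contradiction. \qed

\subsection{Proof of Corollary \ref{cor:continuum}}
The multipliers do define a random walk. Indeed, $1-(1-y)^{\alpha/2}$ is a probability generating function, and $y=\cos^2(\pi m/L)$ is the multiplier of the lazy simple walk.

We have $n^{1/3}\sim L^\alpha$, and the non-zero eigenvalues of $P$ are among these multipliers. By symmetry, the expression in \eqref{eq:regB} has upper limit at most $C\sum_{m\in\mathbb Z}(K+|m|^\alpha)^{-2}$ as $n\to\infty$. This tends to zero as $K\to\infty$, because $\alpha>1/2$.

Take $S=(\mathbb R/\mathbb Z)\times[0,1]$, and send each block to an arc times $[0,1]$. By dominated convergence in Fourier space, $g^{(n)}_K$ converges in $L^2$ to
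\[
\sum_{m\in\mathbb Z}\frac{e^{2\pi im(x-y)}}{K-\lambda+|\pi m|^\alpha}.
\]
Theorem \ref{thm:main} gives the convergence of the component sizes.

In \eqref{eq:hear}, the last term has order $h^{1/(2\alpha)-1}$, whereas it has order $1/h$ when only finitely many $\gamma_l$ are finite. So the limit law determines $\lambda$ and $\alpha$, and differs from those limits. Since $\gamma_2<\infty$, it is not an Aldous--Limic law. \qed

\end{document}
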